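\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{uremark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vp}{\mathbf{p}}
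\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\DeclareMathOperator*{\Avg}{Avg}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\wal}{wal}

\title{The Typical Discrepancy of Lattice Point Sets\\ and Digital Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrepancy of the $N$ points $k\va/N \bmod 1$, $0\le k<N$, for a random generating vector $\va\in(\Z/N\Z)^d$. For every $d\ge2$ we prove that, with probability tending to one as $N\to\infty$, the unnormalized discrepancy is at least a constant times $(\log N)^{d-1}\log\log N$. This is the order of Bykovskii's upper bound, and it solves a problem of Larcher. We also solve his companion problems for digital nets and polynomial lattice point sets. For prime $N$ and $d\ge3$ we prove more: the discrepancy divided by $(\log N)^{d-1}\log\log N$ converges in probability to an explicit constant, which is $1/(8\zeta(3))$ for $d=3$. The proofs use Riesz products, and an entropy argument which gives cancellation between Fourier modes of opposite sign for all boxes at once.
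\end{abstract}

\section{Introduction}

Let $d\ge2$, and let $P$ be a collection of $N$ points of $[0,1)^d$, counted with multiplicity. For a box $B=\prod_i[u_i,v_i)\subset[0,1)^d$ put
\[
D(B)=\#(P\cap B)-N\Vol(B),\qquad \Delta(P)=\sup_B|D(B)|.
\]
The \emph{lattice point set} with generating vector $\va\in\{0,\dots,N-1\}^d$ consists of the points $k\va/N\bmod1$, $0\le k<N$. We denote its discrepancy by $\Delta(\va;N)$.

These sets were introduced by Korobov and Hlawka. A classical averaging argument produces vectors with $\Delta(\va;N)\ll_d(\log N)^d$; see \cite[Chapter 5]{Nied}. Following work of Larcher \cite{Lar86} in the plane, Bykovskii \cite{Byk} showed that for every $N\ge3$ there are vectors with
\begin{equation}\label{eq:byk}
\Delta(\va;N)\ll_d(\log N)^{d-1}\log\log N.
\end{equation}
Illarionov \cite{Ill} proved that \eqref{eq:byk} holds for almost all $\va$ when $N$ is prime and $d\ge3$.

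For $d=2$ and $\va=(1,a)$ with $a$ coprime to $N$, the discrepancy is governed by the sum of the partial quotients of $a/N$. This sum is typically close to $\frac{12}{\pi^2}\log N\log\log N$, by work of Rukavishnikova \cite{Ruk} and of Aistleitner, Borda and Hauke \cite{ABH}. For $d\ge3$ continued fractions are not available. The largest single Fourier coefficient gives a lower bound of typical size $(\log N)^{d-1}$ only, and to our knowledge the factor $\log\log N$ has not been obtained before.

In his survey \cite{Lar14}, Larcher posed this question as Open Problem 1: show that for every $\chi<1$ there is $C_\chi>0$ such that, for all $N$, at least $\chi N^d$ vectors satisfy $\Delta(\va;N)\ge C_\chi(\log N)^{d-1}\log\log N$. Since always $\Delta\ge1$, our first theorem solves this problem.

\begin{theorem}\label{thm:all}
For every $d\ge2$ there is $\gamma_d>0$ such that the proportion of $\va\in\{0,\dots,N-1\}^d$ with
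\[
\Delta(\va;N)\ge\gamma_d(\log N)^{d-1}\log\log N
\]
tends to $1$ as $N\to\infty$ through all integers.
\end{theorem}

For prime moduli we determine the typical discrepancy asymptotically. Define
\begin{equation}\label{eq:const}
\kappa_d=\sum_{j\ne0}\Big(\frac{\sin(\pi j/2)}{\pi j}\Big)^d=\frac2{\pi^d}\sum_{j\ge0}\frac{(-1)^{jd}}{(2j+1)^d},
\qquad c_d=\frac{2^{d-1}\kappa_d}{(d-1)!\,\zeta(d)}.
\end{equation}
For example, $c_3=1/(8\zeta(3))$ and $c_4=1/(36\zeta(4))$.

\begin{theorem}\label{thm:prime}
Let $d\ge3$, and let $\va$ be uniformly distributed in $\{0,\dots,N-1\}^d$. As $N\to\infty$ through the primes,
\[
\frac{\Delta(\va;N)}{(\log N)^{d-1}\log\log N}\longrightarrow c_d\qquad\text{in probability.}
\]
\end{theorem}

Open Problems 2 and 3 of \cite{Lar14} ask for lower bounds of the same kind for two digital constructions. Fix a prime $q$ and let $N=q^n$. Matrices $C_1,\dots,C_d\in\Fq^{n\times n}$ define a \emph{digital net}: for $h\in\Fq^n$, the base $q$ digits of the $i$-th coordinate of the point indexed by $h$ are the entries of $C_ih$. Next, let $f\in\Fq[X]$ have degree $n$, and let $g_1,\dots,g_d$ be invertible residues modulo $f$. They define a \emph{polynomial lattice point set}: for a residue $h$, the digits of the $i$-th coordinate are the coefficients of $X^{-1},\dots,X^{-n}$ in $hg_i/f$. (Using all the coefficients changes $\Delta$ by $O_d(1)$.)

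\begin{theorem}\label{thm:digital}
For every $d\ge2$ and every prime $q$ there is $\gamma_{d,q}>0$ such that
\[
\Delta(P)\ge\gamma_{d,q}\,n^{d-1}\log n
\]
for all but a proportion $O_{d,q}(n^{-1/13})$ of the tuples $(C_1,\dots,C_d)$. For every $f$ of degree $n$, the same is true of the tuples $(g_1,\dots,g_d)$.
\end{theorem}

This matches the order of the upper bounds of Larcher and of Kritzer and Pillichshammer described in \cite[Section 2]{Lar14}.

\begin{uremark}
The constant in Theorem \ref{thm:prime} has the following explanation. The $j$-th largest Fourier mode of $D$ has size about $(\log N)^{d-1}/j$. A box is specified by $O(\log N)$ digits, and by choosing them we can bring $(\log N)^{1-\e}$ modes to their maximum simultaneously. This produces the factor $\log\log N$. The harder point is that the modes beyond the first $(\log N)^{1+\e}$ cancel for \emph{every} box, although their absolute values again add up to the order $(\log N)^{d-1}\log\log N$.

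Some restriction on $N$ is necessary in Theorem \ref{thm:prime}. We always have $\Delta(\va;N)\ge\gcd(a_1,N)$, and when $N$ is the product of all primes up to some bound, this exceeds $(\log N)^d$ for a positive proportion of the $a_1$.
\end{uremark}

\textbf{Motivation.}

Generating vectors for quasi-Monte Carlo integration are often chosen at random. Theorem \ref{thm:prime} gives the discrepancy of such a choice. Theorem \ref{thm:all} shows that a vector which improves on the order in \eqref{eq:byk} must belong to a set of vanishing proportion. We do not address whether such vectors exist for $d\ge3$.

The infinite counterpart of a lattice point set is a Kronecker sequence. Kesten \cite{Kes} proved that the discrepancy of $\{k\alpha\}_{k\le N}$, divided by $\log N\log\log N$, tends to $2/\pi^2$ in measure. Beck \cite{Beck} found the almost sure growth in all dimensions, and Larcher and Pillichshammer \cite{LP} proved a lower bound of the same kind for digital sequences. The lower bounds in \cite{Beck,LP} hold for infinitely many exceptional $N$, whereas here $N$ is prescribed. For a random box, Dolgopyat and Fayad \cite{DF} obtained a Cauchy limit law, with no factor $\log\log N$.

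\medskip
\textbf{Plan of the paper.}

In Section \ref{sec:fourier} we split the Fourier series of $D$ according to the product of the frequencies, as in \cite{Beck}. Section \ref{sec:tail} treats the modes for which this product is very large or very small.

Section \ref{sec:cancel} proves cancellation in the remaining range. The idea of cancelling modes of opposite sign is due to Beck \cite{Beck}. In our range most dyadic cells may be empty, so we replace counting in cells by an entropy argument. It is a finitary form of an idea from the work of Einsiedler and Lindenstrauss on joinings \cite{EL}, and the scale is selected as in Tao's entropy decrement argument \cite{Tao}.

In Section \ref{sec:lower} we prove the lower bounds, using Riesz products as in Sidon's theorem on lacunary series \cite[Chapter VI]{Zyg}, and we complete the proofs of Theorems \ref{thm:all} and \ref{thm:prime}. Section \ref{sec:digital} proves Theorem \ref{thm:digital}. Two short lemmas are proved in the appendices.

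\section{Dyadic Fourier expansion}\label{sec:fourier}

\subsection{Notations}

We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y\in\R$ to $\Z$. Put
\[
T=\log N,\qquad \cL=T^{d-1}\log T.
\]
Implied constants may depend on $d$. All other auxiliary parameters are fixed before $N\to\infty$, and $o(1)$ may depend on them. An event holds \emph{with high probability} if its probability is $1-o(1)$. The symbol $\Avg$ denotes an arithmetic mean. For $\vt\in\Z^d$ we write $|\vt|=t_1+\dots+t_d$ (a signed sum) and $2^{-\vt}\vm=(2^{-t_i}m_i)_i$.

Until Section \ref{sec:digital}, $P$ is the lattice point set generated by $\va$. Let
\[
\Lambda=\{\vm\in\Z^d:\vm\cdot\va\equiv0\bmod N\},\qquad r(\vm)=\prod_i|m_i|,\qquad \nu(\vm)=r(\vm)/N.
\]
The sum $\sum_{\vp\in P}e(\vm\cdot\vp)$ equals $N$ for $\vm\in\Lambda$, and vanishes otherwise.

In Sections \ref{sec:fourier}--\ref{sec:cancel} we assume that $d\ge3$, that $N$ is prime, and that $\va$ is uniformly distributed. Then
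\begin{equation}\label{eq:indep}
\PP(\vm\in\Lambda)=N^{-1},\qquad \PP(\vm,\vm'\in\Lambda)=N^{-2},
\end{equation}
the first for $\vm\not\equiv0\bmod N$, and the second for $\vm,\vm'$ linearly independent modulo $N$.

\subsection{Decomposition of the discrepancy function}

Let $\psi(y)=\frac12-\{y\}$ for $y\notin\Z$, and $\psi=0$ on $\Z$. Fix a smooth even function $\chi_0$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\phi(y)=\frac{\chi_0(y)-\chi_0(2y)}{2\pi iy},\qquad \psi_t(y)=2^{-t}\sum_{m\in\Z}\phi(2^{-t}m)e(my)\quad(t\ge0).
\]
The function $\phi$ is smooth, odd, and supported in $\frac12\le|y|\le2$. We have $\psi=\sum_{t\ge0}\psi_t$ pointwise, and
\begin{equation}\label{eq:psit}
|\psi_t(y)|\ll\min\big(2^t\|y\|,(2^t\|y\|)^{-3}\big).
\end{equation}
The first bound holds because $\psi_t$ is odd and $\psi_t'\ll2^t$. The second follows from Poisson summation.

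Write $\nu_k=2^k/N$ and $\Phi(\mathbf y)=\prod_i\phi(y_i)$. For $\vt\in\Z_{\ge0}^d$ with $|\vt|=k$ define
\begin{equation}\label{eq:F}
F_\vt(\vx)=\sum_{\vp\in P}\prod_i\psi_{t_i}(p_i-x_i)=\frac1{\nu_k}\sum_{\vm\in\Lambda}\Phi(2^{-\vt}\vm)e(-\vm\cdot\vx),\qquad S_k=\sum_{|\vt|=k}F_\vt.
\end{equation}
The vectors which contribute to $S_k$ satisfy $2^{-d}\le\nu(\vm)/\nu_k\le2^d$.

Translating a box $B$ slightly in the direction $(-1,\dots,-1)$ modulo one does not change $D(B)$. We may therefore assume that no $u_i$ or $v_i$ lies in $N^{-1}\Z$. The indicator of the $i$-th side at $p_i$ is then $(v_i-u_i)+\psi(p_i-u_i)-\psi(p_i-v_i)$. Multiplying out gives
\begin{equation}\label{eq:decomp}
D(B)=\sum_{k\ge0}S_k[B]+O(\Delta').
\end{equation}
Here $S_k[B]$ is the alternating sum of $S_k$ over the $2^d$ vertices of $B$, and $\Delta'$ is the sum of the discrepancies of the projections of $P$ to fewer than $d$ coordinates.

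Fix a small $\e>0$. We divide the indices $k$ into three ranges:
\[
U_1=\{k:\nu_k\le T^{2-d+\e}\},\quad U_2=\{k:T^{2-d+\e}<\nu_k\le T^{d+1}\},\quad U_3=\{k:\nu_k>T^{d+1}\}.
\]

\section{Estimating the tail and the resonant terms}\label{sec:tail}

We show that $U_3$ is negligible, and that $U_1$ contributes at most about $c_d\cL$.

\subsection{Estimating the sum when $\nu_k$ is large}

\begin{proposition}\label{prop:tail}
With high probability, $\Delta'+\sup_\vx\sum_{k\in U_3}|S_k(\vx)|\le T^{d-1}\sqrt{\log T}$.
\end{proposition}

\begin{proof}
By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, the projection to the coordinates in a set $I$ has discrepancy
\[
\ll1+N\sum_\vm\prod_{i\in I}\max(1,|m_i|)^{-1},
\]
where $\vm\in\Lambda$ is supported on $I$ and $0<\|\vm\|_\infty<N$. Hence $\E\Delta'\ll T^{d-1}$ by \eqref{eq:indep}, and Markov's inequality disposes of $\Delta'$.

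There are $O(N^{d-1}/T)$ integer vectors with $0<r(\vm)<N^{d-1}T^{-d}$. Each $j\va$, $1\le j<N$, is uniform modulo $N$, and the probability that some $a_i$ vanishes is at most $d/N$. So with probability $1-O(1/T)$ we have $\prod_i\|ja_i/N\|\ge T^{-d}/N$ for all these $j$. On this event a box on the torus of volume less than $T^{-d}/N$ contains at most one point of $P$. Put $k_1=\max U_2$. Then a box of volume $V$ contains $O(1+2^{k_1}V)$ points.

Fix $\vx$. Points with some $p_i=x_i$ contribute nothing to \eqref{eq:F}. For the others define $\mathbf s=\mathbf s(\vp)\in\Z_{\ge1}^d$ by $2^{-s_i-1}<\|p_i-x_i\|\le2^{-s_i}$. For $0\le j\le k_1$, the points with $|\mathbf s|\ge j$ lie in $O(T^{d-1})$ boxes of volume $O(2^{-j})$. Their number is thus $O(T^{d-1}2^{k_1-j})$. By \eqref{eq:psit}, one point contributes
\[
\ll\sum_{|\vt|>k_1}\prod_i\min(2^{t_i-s_i},8^{s_i-t_i})\ll\min(1,4^{|\mathbf s|-k_1}).
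\]
For the second bound in the minimum, insert the factor $4^{|\vt|-k_1}\ge1$ and sum over all $\vt$. The total is $\ll\sum_{j\le k_1}T^{d-1}2^{k_1-j}4^{j-k_1}\ll T^{d-1}$.
\end{proof}

\subsection{Estimating the sum when $\nu_k$ is small}

\begin{proposition}\label{prop:res}
There is an event $E$ of high probability such that
\[
\E\Big[\mathbf 1_E\sup_B\Big|\sum_{k\in U_1}S_k[B]\Big|\Big]\le\big(c_d+O(\e)+o(1)\big)\cL.
\]
\end{proposition}

We group the multiples of each primitive vector, using the following lemma. It is proved in Appendix \ref{app:favard}.

\begin{lemma}\label{lem:favard}
For all real $\theta,y_1,\dots,y_d$ we have $\big|\sum_{j\ne0}e(j\theta)\prod_i\frac{\sin\pi jy_i}{\pi j}\big|\le\kappa_d$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:res}]
If $B$ has centre $\mathbf c$ and side lengths $y_i$, then
\[
\sum_{k\in U_1}S_k[B]=N\sum_{\vm\in\Lambda,\ r(\vm)\ne0}W(\vm)e(-\vm\cdot\mathbf c)\prod_i\frac{\sin\pi m_iy_i}{\pi m_i}.
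\]
Here $0\le W\le1$, with $W(\vm)=1$ for $\nu(\vm)\le2^{-d}T^{2-d+\e}$ and $W(\vm)=0$ for $\nu(\vm)>2^dT^{2-d+\e}$. Every contributing $\vm$ has $r(\vm)<N$. As $N$ is prime, it is a multiple of a primitive vector $\vb$ which also lies in $\Lambda$.

By the asymptotic formula for the summatory $d$-fold divisor function and M\"obius inversion, the number of pairs $\pm\vb$ of primitive vectors with $0<r(\vb)\le X$ is asymptotic to $(c_d/\kappa_d)X(\log X)^{d-1}$. Let $E$ be the event that no such $\vb\in\Lambda$ has $\nu(\vb)<T^{1-d-\e}$. By \eqref{eq:indep}, $\PP(E)=1-O(T^{-\e})$. For fixed $\alpha<\beta<0$, partial summation gives
\begin{equation}\label{eq:mean}
\E\sum_{\substack{\pm\vb\in\Lambda\text{ primitive}\\ T^\alpha\le\nu(\vb)\le T^\beta}}\frac1{\nu(\vb)}=\Big(\frac{c_d}{\kappa_d}(\beta-\alpha)+o(1)\Big)\cL.
\end{equation}

If $\nu(\vb)\le T^{2-d}$, then $W(j\vb)=1$ for $0<|j|\le T^{\e/d}/2$. By Lemma \ref{lem:favard}, the multiples of $\vb$ contribute at most $(\kappa_d+o(1))/\nu(\vb)$ in absolute value. Every other relevant $\vb$ has $T^{2-d}<\nu(\vb)\le T^{2-d+2\e}$, and its multiples contribute $O(1/\nu(\vb))$. Applying \eqref{eq:mean} to the two ranges proves the proposition.
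\end{proof}

\section{Cancellation of the intermediate terms}\label{sec:cancel}

There are $O(\log T)$ indices in $U_2$, and the trivial bound for each has order $T^{d-1}$. The goal of this section is to improve on it.

\begin{proposition}\label{prop:cancel}
Uniformly for $k\in U_2$, we have $\E\sup_\vx|S_k(\vx)|=o(T^{d-1})$.
\end{proposition}

The sign of a mode in $F_\vt$ is decided by the binary digits of $a_2/a_1$ near the position $t_1-t_2$. The point $\vx$ at which the supremum is attained depends on all these digits. We will show that, nevertheless, the phases $e(\vm\cdot\vx)$ of the modes near a typical $\vt$ carry little information about the digits which decide their signs.

\subsection{Reduction to a statement about digits}

Write $\nu=\nu_k$ and $\tau=\tau(\vt)=t_1-t_2$. Fix $0<\delta<1/(2d)$, and let
\[
\cT=\{\vt\in\Z^d:|\vt|=k,\ \min_it_i\ge\delta T,\ \tau(\vt)\ge\delta T\}.
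\]
Then $\#\cT\asymp T^{d-1}$. Translating $\cT$ by a vector $\vv$ with $|\vv|=0$ changes a proportion $O(\|\vv\|_\infty/T)$ of its elements.

By \eqref{eq:indep} and \eqref{eq:F}, we have $\E\sup|F_\vt|\ll1$ for all $\vt$ with $|\vt|=k$. Only $O(\delta T^{d-1})$ indices lie outside $\cT$ and its image under the exchange of $t_1$ and $t_2$. As $\delta$ is arbitrary, it suffices to show that $\E\sup|\Avg_{\vt\in\cT}F_\vt|=o(1)$.

For $\vt\in\cT$ the contributing vectors have $0<|m_3|<N$, so the bound $\E\sup|F_\vt|\ll1$ also holds conditionally on $a_1$ and $a_2$. We may thus discard the case $a_1=0$, and normalize $a_1=1$. Let $n=\lceil\log_2N\rceil$. At the cost of a factor $2$, we replace $a_2$ by an integer $z$ which is uniform in $[0,2^n)$. For the rest of this section we use the finite probability space of $(z,a_3,\dots,a_d)$. On it the probabilities in \eqref{eq:indep} are at most doubled.

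The average of the $F_\vt$ is a real trigonometric polynomial with mean zero. Its supremum norm is at most its maximum minus its minimum. So it is enough to prove that
\begin{equation}\label{eq:goal}
\E\Avg_{\vt\in\cT}F_\vt(\vx)=o(1),
\end{equation}
uniformly over all random points $\vx=\vx(z,a_3,\dots,a_d)$. We fix such a point.

Let $z_j=2^j\lfloor z/2^j\rfloor$, and let $\cF_j$ be the $\sigma$-algebra generated by $z_j,a_3,\dots,a_d$. It increases as $j$ decreases. We parametrize $\Lambda$ by
\[
\vm(z,\mu)=(N\mu_1-z\mu_2-a_3\mu_3-\dots-a_d\mu_d,\ \mu_2,\dots,\mu_d),\qquad\mu\in\Z^d,
\]
and define the random vector $\xi\in\R^d$ by $\mu\cdot\xi=-\vm(z,\mu)\cdot\vx$ for all $\mu$. For $\mathbf y=2^{-\vt}\vm(z,\mu)$, replacing $z$ by $z+h$ has the effect
\begin{equation}\label{eq:shear}
y_1\mapsto y_1-2^{-\tau(\vt)}h\,y_2,\qquad y_i\mapsto y_i\quad(i\ge2).
\end{equation}

\subsection{Encoding the phases}

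Let $\cT^+$ be the set of $\vt$ with $|\vt|=k$ at distance at most $T/\sqrt{\log T}$ from $\cT$. All indices used below lie in $\cT^+$ when $N$ is large. They satisfy $\delta T/2\le t_i\le n-\delta T/2$ and $\tau\ge\delta T/2$.

For $\vt\in\cT^+$ define the norm $\|\mu\|_\vt=\|2^{-\vt}\vm(z_\tau,\mu)\|_\infty$ on $\R^d$. By \eqref{eq:shear}, it is within a factor $2$ of $\|2^{-\vt}\vm(z,\mu)\|_\infty$. Let $\cB_\vt$ be a basis of $\Z^d$ whose longest vector is as short as possible in this norm, with ties broken by a fixed rule. Both the norm and the basis are $\cF_\tau$-measurable.

Let $E_0$ be the event that $\|2^{-\vt}\vm\|_\infty>T^{-3}$ for all $\vt\in\cT^+$ and all nonzero $\vm\in\Lambda$. Its complement has probability $\ll T^{d-1}T^{-3d}\nu=o(1)$. The lattice $2^{-\vt}\vm(z_\tau,\Z^d)$ has covolume $1/\nu\in[T^{-d-1},T^d]$. Minkowski's second theorem and Cramer's rule therefore give a constant $C_0=C_0(d)$ such that, on $E_0$,
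\begin{equation}\label{eq:basis}
\max_{\vb\in\cB_\vt}\|\vb\|_\vt\le T^{C_0},\qquad \sum_{\vb\in\cB_\vt}|\lambda_\vb|\le T^{C_0}\Big\|\sum_{\vb\in\cB_\vt}\lambda_\vb\vb\Big\|_\vt\quad(\lambda_\vb\in\R).
\end{equation}

Put $L=\lceil\log T\rceil$, $Q=\lceil2^{dL+1}T^{2C_0}\rceil$ and $\theta=(1,\dots,1,1-d)$. Then $\log Q\ll L$ and $|\theta|=0$. No coordinate of $\theta$ vanishes, while $\tau(\theta)=0$ because $d\ge3$. For $J\ge1$ define
\[
Y_\vt=\big(\lfloor Q\{\vb\cdot\xi\}\rfloor\big)_{\vb\in\cB_\vt},\qquad Y_\vt^J=\big(Y_{\vt+jL\theta}\big)_{-J\le j<J}.
\]
We call $Y^J_\vt$ the \emph{word} of $\xi$. It is read along a segment, but it determines the phases in a full neighbourhood of $\vt$.

\begin{lemma}\label{lem:word}
Suppose that $E_0$ holds, and that $\xi'\in\R^d$ has the same word $Y_\vt^J$ as $\xi$. Then for all $\mu\in\Z^d$,
\[
\|\mu\cdot(\xi-\xi')\|\le d\,2^{-(J-1)L}\|\mu\|_\vt.
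\]
\end{lemma}

\begin{proof}
Write $\vt_j=\vt+jL\theta$. For each $j$ there is $\eta_j\equiv\xi-\xi'\bmod\Z^d$ with $|\vb\cdot\eta_j|<1/Q$ for all $\vb\in\cB_{\vt_j}$. By \eqref{eq:basis},
\begin{equation}\label{eq:lift}
|\mu\cdot\eta_j|\le T^{C_0}Q^{-1}\|\mu\|_{\vt_j}\qquad(\mu\in\R^d).
\end{equation}
The norms at $\vt_j$ and $\vt_{j+1}$ differ by a factor at most $2^{dL}$. For $\vb\in\cB_{\vt_{j+1}}$, the integer $\vb\cdot(\eta_j-\eta_{j+1})$ is thus smaller in modulus than $(2^{dL}T^{2C_0}+1)/Q\le1$. So all the $\eta_j$ are equal to one vector $\eta$.

Write $\mu\cdot\eta=\mathbf c\cdot2^{-\vt}\vm(z_\tau,\mu)$ with $\mathbf c\in\R^d$. Then \eqref{eq:lift} gives $|c_i|2^{jL\theta_i}\le1$ for all $i$ and all $-J\le j<J$. Since $|\theta_i|\ge1$, we get $|c_i|\le2^{-(J-1)L}$.
\end{proof}

\subsection{Choosing the length of the words}

We write $H$ for Shannon entropy with natural logarithms. For its basic properties and for Pinsker's inequality see \cite{CT}.

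\begin{lemma}\label{lem:entropy}
Fix an integer $K\ge2$. For large $N$ there is $J$ such that $s=JL$ satisfies $s\asymp_KT/\log T$ and
\[
\Avg_{\vt\in\cT}\Big(H(Y_\vt^J\mid\cF_\tau)-H(Y_\vt^J\mid\cF_{\tau-s})\Big)\ll\frac sK,
\]
where the last implied constant depends only on $d$.
\end{lemma}

\begin{proof}
Let $h(J)$ and $h'(J)$ be the averages of the first and the second entropy. Each entropy is at most $2Jd\log Q\ll s$. The word $Y_\vt^{KJ}$ is the concatenation of the words $Y_{\vt'}^J$ with $\vt'=\vt+(2i+1-K)s\theta$, $0\le i<K$, and all these indices have the same $\tau$. Passing from $\cF_\tau$ to $\cF_{\tau-s}$ reveals $s$ binary digits. Hence
\[
H(Y_\vt^{KJ}\mid\cF_\tau)\le s+\sum_{\vt'}H(Y_{\vt'}^J\mid\cF_{\tau-s}).
\]
If $s\ll_KT/\log T$, each translation changes a proportion $o(1)$ of $\cT$. Averaging gives $h(KJ)\le Kh'(J)+2s$ for large $N$, that is,
\[
\frac{h(J)-h'(J)}{JL}\le\frac{h(J)}{JL}-\frac{h(KJ)}{KJL}+\frac2K.
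\]
Sum this over $J=K^i\lfloor T/L^2\rfloor$, $0\le i<K$. The right side telescopes to $O(1)$, so one of these $K$ values of $J$ has the required property.
\end{proof}

\subsection{Averaging over the digits}

Fix integers $R\ge1$ and $K\ge2$, and take $J,s$ from Lemma \ref{lem:entropy}. For integers $R\le w\le s/8$ let
\[
V_w=\{\vv+(-w,0,w,0,\dots,0):\ \vv\in\Z^d,\ |\vv|=0,\ v_1=v_2,\ \|\vv\|_\infty\le s/8\}.
\]
Then $\#V_w\gg s^{d-2}$. Since $\nu>T^{2-d+\e}$, we have
\begin{equation}\label{eq:many}
\nu\cdot\#V_w\to\infty.
\end{equation}
This is the step which determines the boundary between $U_1$ and $U_2$.

Fix $\vt\in\cT$ and $w$. All $\vt'\in\vt+V_w$ have the same value $\tau(\vt')=\tau-w$, which we call $\sigma$. For an integer $z'$, a vector $\xi'$ and $M\ge1$ define
\begin{align*}
G(z',\xi')&=\frac1\nu\Avg_{\vt'\in\vt+V_w}\ \sum_{\mu\in\Z^d}\Phi\big(2^{-\vt'}\vm(z',\mu)\big)e(\mu\cdot\xi'),\\
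A_M(z')&=\frac1\nu\Avg_{\vt'\in\vt+V_w}\#\big\{\mu\in\Z^d:2^{-\vt'}\vm(z',\mu)\in\Omega_M\big\},
\end{align*}
where $\Omega_M=\{\mathbf y:|y_1|\le M,\ \frac12\le|y_i|\le2\text{ for }i\ge2\}$. Thus $G(z,\xi)$ is the average of $F_{\vt'}(\vx)$ over $\vt'\in\vt+V_w$.

\begin{lemma}\label{lem:moments}
Let $M$ be fixed. If $z'$ is a function of $z$, then $\E A_M(z')\ll M$. Moreover $\E A_M(z)^2\ll M^2$.
\end{lemma}

\begin{proof}
For each $\vt'$ there are $O(M2^k)$ integer vectors $\vm$ with $2^{-\vt'}\vm\in\Omega_M$. They have $0<|m_3|<N$. Given $z$, each of them has the form $\vm(z',\mu)$ with probability $1/N$. This proves the first bound.

For the second bound, consider such vectors $\vm,\vm'$ belonging to $\vt',\vt''$. The pairs which are independent modulo $N$ contribute $O(M^2)$. For $i\ne j$ we have $t_i'+t_j''\le k-\delta T/2+s$, because $d\ge3$. So all $2\times2$ minors of a pair are less than $N$ in modulus. A dependent pair therefore has the form $\vm=l\vb$, $\vm'=l'\vb$ with $l,l'\in\Z$ and $\vb\in\Z^d$.

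For such a pair, $2^{t_i''-t_i'}\asymp|l'/l|$ for $i\ge2$. This also holds for $i=1$, as $\tau(\vt')=\tau(\vt'')$. Multiplying over $i$ gives $|l'|\asymp|l|$, and then $\vt''=\vt'+O(1)$. Since $|l|\le2^{t_i'+1}$ for all $i$, there are $O(M2^k|l|^{-d})$ choices of $\vb$ for given $\vt'$ and $l$. For each $\vt'$ we thus have $\ll M2^k\sum_{l\ge1}l^{1-d}\ll M2^k$ dependent pairs. They contribute $O(M/(\nu\cdot\#V_w))$, which is $o(1)$ by \eqref{eq:many}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cancel}]
Let $\cG$ be generated by $\cF_{\sigma+R}$ and $Y_\vt^J$. Since $\sigma+R\le\tau$, the bases used in the word are constant on each atom of $\cG$. Define $\xi^*$ on each atom to be the value of $\xi$ at one chosen point of that atom. Then $\xi^*$ is $\cG$-measurable and has the same word as $\xi$. Write
\[
z_{\sigma-R}=z_{\sigma+R}+2^{\sigma-R}Z.
\]
The integer $Z$ is uniform in $[0,4^R)$ and independent of $\cF_{\sigma+R}$. For $0\le u<4^R$ put
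\[
G^*(u)=G(z_{\sigma+R}+2^{\sigma-R}u,\xi^*).
\]
Each $G^*(u)$ is $\cG$-measurable. By \eqref{eq:shear}, $|G^*(u)|\le A_M(z)$ with $M=2^{R+2}$. We now estimate $\E G(z,\xi)$ in three steps.

First we compare $G(z,\xi)$ with $G^*(Z)$. Replacing $z$ by $z_{\sigma-R}$ moves $y_1$ by at most $2^{1-R}$, so only the $\mu$ counted in $A_4(z)$ occur. They satisfy $\|\mu\|_\vt\ll2^{s/4}$. On $E_0$, Lemma \ref{lem:word} gives $e(\mu\cdot\xi)=e(\mu\cdot\xi^*)+o(1)$ for them. Therefore
\[
|G(z,\xi)-G^*(Z)|\ll\big(2^{-R}+o(1)+\mathbf 1_{E_0^c}\big)A_4(z).
\]
By Lemma \ref{lem:moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step1}
\E|G(z,\xi)-G^*(Z)|\ll2^{-R}+o(1).
\end{equation}

Next we average $G^*(u)$ over $u$. For fixed $\vt'$ and $\mu$, only the factor $\phi(y_1)$ varies. The argument $y_1$ runs through a progression with step $2^{-R}|y_2|$ and length $2^R|y_2|$. The sum of $\phi$ over this progression is always $O(2^R)$. If neither end lies in $[-2,2]$, the sum is $O(1)$, because $\phi$ is smooth and odd and so has integral zero. Hence
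\[
\Big|\Avg_uG^*(u)\Big|\ll4^{-R}A_M(z_{\sigma+R})+2^{-R}\big(A_2(z_{\sigma+R})+A_2(z_{\sigma+R}+2^{\sigma+R})\big),
\]
and Lemma \ref{lem:moments} gives
\begin{equation}\label{eq:step2}
\E\Big|\Avg_uG^*(u)\Big|\ll2^{-R}.
\end{equation}

Finally we compare the law of $Z$ given $\cG$ with the uniform law. Their expected relative entropy is the conditional mutual information of $Z$ and $Y^J_\vt$ given $\cF_{\sigma+R}$, namely
\[
I_{\vt,w}=H(Y_\vt^J\mid\cF_{\sigma+R})-H(Y_\vt^J\mid\cF_{\sigma-R}).
\]
By Pinsker's inequality, the $\ell^1$ distance between the two laws has mean square at most $2I_{\vt,w}$. Conditioning on $\cG$, and using Cauchy--Schwarz and Lemma \ref{lem:moments}, we get
\begin{equation}\label{eq:step3}
\Big|\E\Big[G^*(Z)-\Avg_uG^*(u)\Big]\Big|\ll2^R\sqrt{I_{\vt,w}}.
\end{equation}

Each digit lies in at most $2R$ of the blocks $[\sigma-R,\sigma+R)$, so
\[
\sum_wI_{\vt,w}\le2R\big(H(Y_\vt^J\mid\cF_\tau)-H(Y_\vt^J\mid\cF_{\tau-s})\big).
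\]
By Lemma \ref{lem:entropy}, the average of $I_{\vt,w}$ over $\vt$ and $w$ is $O(R/K)$. The average of $\E G(z,\xi)$ over $\vt$ and $w$ differs from the left side of \eqref{eq:goal} by $O(s/T)=o(1)$. Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3},
\[
\Big|\E\Avg_{\vt\in\cT}F_\vt(\vx)\Big|\ll2^{-R}+2^R\sqrt{R/K}+o(1),
\]
uniformly in $k$ and $\vx$. Taking first $R$ and then $K$ large proves \eqref{eq:goal}.
\end{proof}

Combining \eqref{eq:decomp} with Propositions \ref{prop:tail}, \ref{prop:res} and \ref{prop:cancel}, we obtain for each small $\e>0$ an event $E$ of high probability such that
\begin{equation}\label{eq:upper}
\E\big[\mathbf 1_E\,\Delta(\va;N)\big]\le\big(c_d+O(\e)+o(1)\big)\cL.
\end{equation}

\section{Lower bound part of the main theorems}\label{sec:lower}

In this section $N$ is an arbitrary large integer and $d\ge2$, unless stated otherwise. We first show that well separated modes can be maximized simultaneously, and then we find many such modes.

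\subsection{Aligning separated modes}

\begin{definition}
Integer vectors $\vm^{(1)},\dots,\vm^{(J)}$ are \emph{$K$-separated} if, for every coordinate $i$, the numbers $|m_i^{(j)}|$ are at least $K$, and any two of them differ by a factor of at least $K$.
\end{definition}

\begin{lemma}\label{lem:riesz}
For every $\e>0$ there is $K=K(d,\e)$ such that every $K$-separated family in $\Lambda$ satisfies
\[
\Delta(\va;N)\ge(\kappa_d-\e)\sum_j\frac1{\nu(\vm^{(j)})}.
\]
\end{lemma}

\begin{proof}
Let $Q\ge2$ be an integer and $K\ge4Q$. Fix $i$, and order the numbers $|m_i^{(j)}|$ as $n_1<\dots<n_J$. Start from $y_i=1/(2n_1)$. For $j=2,\dots,J$ in turn, increase $y_i$ by less than $2/n_j$ so that $n_jy_i\in\frac12+2\Z$. At the end,
\begin{equation}\label{eq:y}
0<y_i\le1/K,\qquad |m_i^{(j)}|\,y_i\in\tfrac12+2\Z+O(1/K)\quad\text{for all }j.
\end{equation}
Let $D(\vu)$ be the discrepancy of the box on the torus with centre $\vu$ and sides $y_i$. It has mean zero, and for $\vm\in\Lambda$ with $r(\vm)\ne0$,
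\begin{equation}\label{eq:coeff}
\int D(\vu)e(\vm\cdot\vu)\,d\vu=N\prod_i\frac{\sin\pi m_iy_i}{\pi m_i}.
\end{equation}
Consider the product of Fej\'er kernels
\[
\Pi(\vu)=\prod_j\sum_{|l|<Q}\Big(1-\frac{|l|}Q\Big)e(l\vm^{(j)}\cdot\vu)\ge0.
\]
Its terms have frequencies $\vm=\sum_jl_j\vm^{(j)}\in\Lambda$. Unless all $l_j$ vanish, separation gives
\begin{equation}\label{eq:max}
|m_i|\ge\tfrac12\max\{|m_i^{(j)}|:l_j\ne0\}\qquad\text{for every }i.
\end{equation}
Hence $\Pi$ is a probability density, and its one-dimensional marginals are uniform. We have $|D(\vu)|\le\Delta(\va;N)$ unless the box wraps around the torus. This happens with $\Pi$-probability at most $d/K$, and then $|D(\vu)|\le2^d\Delta(\va;N)$. So $\int D\Pi\le(1+O(1/K))\Delta(\va;N)$.

By \eqref{eq:y} and \eqref{eq:coeff}, the terms in which only $l_j$ is nonzero contribute to $\int D\Pi$ the amount
\[
\frac1{\nu(\vm^{(j)})}\Bigg(\sum_{0<|l|<Q}\Big(1-\frac{|l|}Q\Big)\Big(\frac{\sin(\pi l/2)}{\pi l}\Big)^d+O(Q/K)\Bigg).
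\]
The inner sum tends to $\kappa_d$ as $Q\to\infty$.

For the other terms, number the family so that $|m_1^{(j)}|$ increases. At most $(2Q)^{h+1}$ terms have their first nonzero entry at $j$ and their last at $j+h$. By \eqref{eq:max}, they satisfy $r(\vm)\ge2^{-d}K^hr(\vm^{(j)})$. Summing over $h\ge1$, we find that they contribute $O(Q^2/K)\sum_j1/\nu(\vm^{(j)})$. The lemma follows on taking first $Q$ and then $K$ large.
\end{proof}

\subsection{Finding separated modes}

For small $\e>0$ and $1\le i\le d$, let $\cC_i$ be the set of $\vm\in\Z^d$ with
\[
N^\e\le|m_j|\le N^{-\e}|m_i|\quad(j\ne i),\qquad T^{1-d}\le\nu(\vm)\le2T^{2-d-\e}.
\]
Call $\va$ \emph{reduced} if $\gcd(a_1,\dots,a_d,N)=1$. The reduced vectors form a proportion at least $1/\zeta(2)$ of all vectors.

\begin{proposition}\label{prop:family}
Let $d\ge3$, fix $\e$ and $K$, and let $\va$ be uniform among the reduced vectors. With high probability, $\Lambda\cap\cC_1$ contains a $K$-separated family with
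\[
\sum_j\frac1{\nu(\vm^{(j)})}\ge\Big(\frac{c_d}{d\,\kappa_d}-O(\e)\Big)\cL.
\]
\end{proposition}

The proof uses two lemmas. The first one, proved in Appendix \ref{app:select}, is a second moment estimate.

\begin{lemma}\label{lem:select}
Let $X_v\ge0$ be random variables indexed by the vertices of a finite graph. Suppose that any two of them are independent or have product zero. Put $M=\sum_v\E X_v>0$, and suppose that for every $v$,
\[
X_v\le\eta M,\qquad\sum_{v'\text{ adjacent to }v}\PP(X_{v'}\ne0)\le\eta,
\]
where $0<\eta<1$. Then with probability at least $1-2\eta^{1/3}$ there is a set of pairwise nonadjacent vertices on which $X_v>0$ and $\sum X_v\ge(1-2\eta^{1/3})M$.
\end{lemma}

The second lemma removes the arithmetic of $N$, by comparing $\va$ with a real random vector. Put $g=\gcd(a_1,N)$. The mean of $g$ is at most a constant times the number of divisors of $N$. By Markov's inequality we may assume that $g=N^{o(1)}$.

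\begin{lemma}\label{lem:couple}
Let $d\ge2$, let $\va$ be uniform among the reduced vectors, and condition on $a_1$ and on $(a_2,\dots,a_d)\bmod g$. There are a fixed sublattice $\Gamma\subset\Z^{d-1}$ of index $g$ and, on an enlarged probability space, a vector $\alpha$ uniform in $(\R/\Z)^{d-1}$ with the following property. For each $\vn\in\Gamma$ there is $(m_1,\vn)\in\Lambda$ with
\[
|m_1|=\frac Ng\|\vn\cdot\alpha\|+O(\|\vn\|_\infty).
\]
\end{lemma}

\begin{proof}
Let $N'=N/g$. We can write $(a_2,\dots,a_d)\equiv\vb+a_1\mathbf j\bmod N$, where $\vb$ is fixed and $\mathbf j$ is uniform in $\{0,\dots,N'-1\}^{d-1}$. Since $\va$ is reduced, $\Gamma=\{\vn:g\mid\vn\cdot\vb\}$ has index $g$. Let $\bar a$ be an inverse of $a_1/g$ modulo $N'$. For $\vn\in\Gamma$, we have $(m_1,\vn)\in\Lambda$ exactly when $m_1+\vn\cdot(\mathbf j+\bar a\vb/g)\equiv0\bmod N'$.

Take $\vu$ uniform in $[0,1)^{d-1}$ and independent of $\mathbf j$. Then $\alpha=(\mathbf j+\bar a\vb/g+\vu)/N'$ is uniform in a unit cube. If $p$ is the integer nearest to $\vn\cdot\alpha$, then $m_1=N'(p-\vn\cdot\alpha)+\vn\cdot\vu$ is an integer satisfying the congruence.
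\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
We use Lemma \ref{lem:couple}, and write $\vn=(n_2,\dots,n_d)$. Let
\[
\Omega=\Big\{(x_2,\dots,x_d):\ \e\le x_i\le1-2\e-\sum_jx_j\text{ for all }i\Big\}.
\]
Its volume is $1/d!-O(\e)$. Let $\mathcal R$ be the set of $\vn$ with $n_2>0$ and $(T^{-1}\log|n_i|)_i\in\Omega$. For $\vn\in\Gamma\cap\mathcal R$, let $l(\vn)$ be the largest $l$ with $\vn\in l\Gamma$. The vertices of our graph are those $\vn$ with $l(\vn)\le1/\e$. Put
\[
\nu^*(\vn)=r(\vn)\|\vn\cdot\alpha\|/g.
\]
Let $X_\vn=1/\nu^*(\vn)$ if $T^{1-d+\e}\le\nu^*(\vn)\le T^{2-d-\e}$ and the integer nearest to $\vn\cdot\alpha$ is coprime to $l(\vn)$. Otherwise let $X_\vn=0$.

If $X_\vn\ne0$, then $(N/g)\|\vn\cdot\alpha\|\ge N^{2\e}T^{-d}\|\vn\|_\infty$. So the vector $\vm=(m_1,\vn)$ of Lemma \ref{lem:couple} satisfies $\nu(\vm)=(1+o(1))\nu^*(\vn)$ and lies in $\cC_1$.

Write $\vn=l\vn_0$ with $l=l(\vn)$. The variable $X_\vn$ is a function of $\vn_0\cdot\alpha\bmod1$, supported within $o(1)$ of the reduced fractions with denominator $l$. Distinct vertices with the same $\vn_0$ therefore give variables with product zero. Different vectors $\vn_0$ are not proportional, and they give independent variables. With $\varphi$ denoting Euler's function,
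\[
\E X_\vn=\frac{\varphi(l)}l\,\frac{2g}{r(\vn)}(1-2\e)\log T,\qquad\PP(X_\vn\ne0)\le\frac{2g}{r(\vn)}T^{2-d-\e}.
\]

Let $\Sigma(h)$ be the sum of $2g/r(\vn)$ over $h\Gamma\cap\mathcal R$. The lattice $h\Gamma$ has index $gh^{d-1}$ and is periodic modulo $gh$, while $|n_i|\ge N^\e$ on $\mathcal R$. Comparison with an integral gives $\Sigma(h)\sim2^{d-1}h^{1-d}\Vol(\Omega)T^{d-1}$ for fixed $h$, and $\Sigma(h)\ll h^{1-d}T^{d-1}$ for $h\le N^{\e/2}$. For all $h$ we trivially have $\Sigma(h)\ll gh^{1-d}T^{d-1}$, so the larger $h$ are negligible. M\"obius inversion and the identity $\sum_l\varphi(l)l^{-d}=\zeta(d-1)/\zeta(d)$ now give
\[
\sum_\vn\E X_\vn\sim(1-2\e)\frac{2^{d-1}\Vol(\Omega)}{\zeta(d-1)}\sum_{l\le1/\e}\frac{\varphi(l)}{l^d}\,\cL=\Big(\frac{c_d}{d\,\kappa_d}+O(\e)\Big)\cL.
\]

Call distinct vertices $\vn,\vn'$ adjacent if $r(\vn)/r(\vn')$ or one of the ratios $|n_i/n_i'|$ lies in $[T^{-2},T^2]$. Nonadjacent vertices with nonzero $X$ give $K$-separated vectors when $N$ is large. The same comparison with an integral shows that
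\[
\sum_{\vn'\text{ adjacent to }\vn}\PP(X_{\vn'}\ne0)\ll T^{d-2}\log T\cdot T^{2-d-\e}=o(1).
\]
Also $X_\vn\le T^{d-1-\e}=o(\cL)$. Lemma \ref{lem:select} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $h=\gcd(a_1,\dots,a_d,N)$, then $\Delta(\va;N)=h\Delta(\va/h;N/h)$. Given $h$, the vector $\va/h$ is uniform among the reduced vectors modulo $N/h$, and $h\le T$ with high probability. So it suffices to treat reduced vectors. For $d\ge3$, apply Lemma \ref{lem:riesz} and Proposition \ref{prop:family}.

Let $d=2$. In Lemma \ref{lem:couple} we have $\Gamma=g\Z$, and $\beta=\{g\alpha\}$ is uniform in $[0,1)$. Let $b_j$ be its partial quotients and $q_j$ the denominators of its convergents, and put $J=\lfloor T/10\rfloor$. We use two classical facts \cite{IK}. By L\'evy's theorem, $j^{-1}\log q_j\to\pi^2/(12\log2)<2$ almost everywhere. By Khintchine's theorem, $(b_1+\dots+b_j)/(j\log j)\to1/\log2$ in measure.

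With high probability, then, $q_{J+1}\le N^{1/5}$. For $1\le j\le J$, Lemma \ref{lem:couple} gives $\vm^{(j)}=(m_1^{(j)},gq_j)\in\Lambda$ with $|m_1^{(j)}|\asymp N/(gq_{j+1})$. Thus $1/\nu(\vm^{(j)})\gg b_{j+1}$. Take $K=K(2,\kappa_2/2)$. Since $q_{j+2}\ge2q_j$, there is a constant $J_0$ such that the vectors with $J_0\le j\le J$ split into $J_0$ families which are $K$-separated. By Lemma \ref{lem:riesz}, with high probability $\Delta(\va;N)\gg\sum_{J_0\le j\le J}b_{j+1}\gg T\log T$.
\end{proof}

\subsection{The exact constant for prime moduli}

To gain the factor $d$ we use all the sets $\cC_i$ together. By a \emph{cell} we mean a set $Z=\{\vm\in\Z^d:M_i\le|m_i|<2M_i\}$, where the $M_i\ge1$ are powers of two.

\begin{lemma}\label{lem:cross}
Let $d\ge3$ and let $N$ be a large prime. If the cells $Z,Z'$ meet $\cC_1,\cC_2$ respectively, then
\[
\E\big[\#(\Lambda\cap Z)\,\#(\Lambda\cap Z')\big]\ll\#Z\,\#Z'/N^2.
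\]
\end{lemma}

\begin{proof}
Both cells have $N^{1+o(1)}$ elements, and all their coordinates are nonzero and less than $N$ in modulus. By \eqref{eq:indep}, it suffices to show that at most $N^{1-\e+o(1)}$ pairs $(\vm,\vm')\in Z\times Z'$ are proportional modulo $N$.

We have $(M_1/M_1')(M_2'/M_2)\gg N^{2\e}$. By symmetry we may assume that $M_2'\gg N^\e M_2$. Choose $m_2$ and $m_1',m_3',\dots,m_d'$. The congruence $m_1m_2'\equiv m_2m_1'$ leaves $O(1+M_1M_2'/N)$ values for the nonzero integer $m_1m_2'$, and each of them has $N^{o(1)}$ factorizations. After this, $m_3,\dots,m_d$ are determined modulo $N$. The number of pairs is thus at most
\[
N^{1+o(1)}\Big(\frac{M_2}{M_2'}+\frac{M_1M_2}N\Big)\le N^{1-\e+o(1)},
\]
because $M_1M_2M_3\le N^{1+o(1)}$ and $M_3\gg N^\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Fix $\e$, and take $K$ from Lemma \ref{lem:riesz}. By Proposition \ref{prop:family} and symmetry, with high probability there are $K$-separated families in $\Lambda\cap\cC_1,\dots,\Lambda\cap\cC_d$ whose weights $1/\nu(\vm)$ add up to at least $(c_d/\kappa_d-O(\e))\cL$.

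Delete every $\vm\in\Lambda\cap\cC_i$ for which there are $i'\ne i$, $\vm'\in\Lambda\cap\cC_{i'}$ and $j$ with $1/K<|m_j/m_j'|<K$. What remains of the union of the families is $K$-separated. There are $O(\cL)$ possible cells $Z$ for $\vm$, and on $Z$ the weight is $\asymp N/\#Z$. For a given $Z$, the sum of $\#Z'/N$ over the possible cells for $\vm'$ is $\ll_KT^{d-2}T^{2-d-\e}$. By Lemma \ref{lem:cross}, the deleted weight has mean $O_K(T^{-\e}\cL)$.

Put $X=\Delta(\va;N)/\cL$. Markov's inequality and Lemma \ref{lem:riesz} show that $X\ge c_d-C\e$ with high probability, where $C=C(d)$. Let $E'$ be the intersection of this event with the event $E$ in \eqref{eq:upper}. The variable $(X-c_d+C\e)\mathbf 1_{E'}$ is nonnegative, and by \eqref{eq:upper} its mean is $O(\e)+o(1)$. Hence $\PP(X>c_d+\sqrt\e)\ll\sqrt\e+o(1)$. Since $\e$ is arbitrary, $X\to c_d$ in probability.
\end{proof}

\section{Digital nets and polynomial lattice point sets}\label{sec:digital}

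In this section $N=q^n$, $P$ is one of the point sets of Theorem \ref{thm:digital}, and implied constants may also depend on $q$.

For $k=\sum_{j\ge1}k(j)X^{j-1}\in\Fq[X]$ and $y=\sum_{j\ge1}y(j)q^{-j}\in[0,1)$, put $\wal_k(y)=e(\sum_jk(j)y(j)/q)$. Let $\rho(k)=1+\deg k$, with $\rho(0)=0$. For $\vk=(k_1,\dots,k_d)$ put $\wal_\vk(\vx)=\prod_i\wal_{k_i}(x_i)$ and $\rho(\vk)=\sum_i\rho(k_i)$.

Among the $\vk$ with all $\rho(k_i)\le n$, let $\cD$ be the set of those for which $\wal_\vk=1$ on $P$. For the others, $\wal_\vk$ has sum zero on $P$. Membership in $\cD$ means $\sum_iC_i^{\mathsf T}k_i=0$ for a digital net, where $k_i$ is read as a coefficient vector, and $f\mid\sum_ik_ig_i$ for a polynomial lattice point set.

Call $P$ \emph{regular} if $\cD$ contains no $\vk\ne0$ which has at most $2d$ nonzero coefficients and all $\rho(k_i)\le0.9n$. In this case any $2d$ digits in positions up to $0.9n$ are jointly uniform on $P$.

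\begin{lemma}\label{lem:walsh}
There is $K=K(d,q)$ with the following property. Let $n$ be large, and let $P$ be regular. Suppose that $\vk^{(1)},\dots,\vk^{(J)}\in\cD$ satisfy $1\le\rho(k_i^{(j)})\le0.8n$ and $|\rho(k_i^{(j)})-\rho(k_i^{(j')})|\ge K$ for all $i$ and all $j\ne j'$. Then $\Delta(P)\gg\sum_jq^{n-\rho(\vk^{(j)})}$.
\end{lemma}

\begin{proof}
Let $D(\vx)=D(\prod_i[0,x_i))$ and $W_\lambda(y)=\int_y^1\wal_\lambda$. For $\lambda\ne0$ we have $|W_\lambda|\le q^{1-\rho(\lambda)}$. So if all $\lambda_i\ne0$, then
\begin{equation}\label{eq:walsh}
\widehat D(\boldsymbol\lambda):=\int D\wal_{\boldsymbol\lambda}=\sum_{\vp\in P}\prod_iW_{\lambda_i}(p_i)-N\prod_i\int_0^1W_{\lambda_i}\ll q^{n-\rho(\boldsymbol\lambda)}.
\end{equation}

Let $\vk=\vk^{(j)}$ and $\rho_i=\rho(k_i)$, and define $\boldsymbol\lambda^{(j)}$ by $\lambda_i=k_i+X^{\rho_i}$. Then
\[
W_{\lambda_i}(y)=q^{-\rho_i}\wal_{k_i}(y)\,h(\{q^{\rho_i}y\}),\qquad h(u)=\int_u^1e(\lfloor qv\rfloor/q)\,dv.
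\]
This function has integral zero, as $k_i\ne0$. Since $\vk\in\cD$, we obtain
\[
\widehat D(\boldsymbol\lambda^{(j)})=q^{-\rho(\vk)}\sum_{\vp\in P}\prod_ih(\{q^{\rho_i}p_i\}).
\]
The function $h$ is affine on each interval $[l/q,(l+1)/q)$. It is therefore a sum of functions of the first digit and one other digit. Discarding the digits of $p_i$ beyond position $0.9n$ changes each factor by $O(q^{-n/10})$. By regularity, the mean of the product over $P$ is $(\int_0^1h)^d+o(1)$. Here $\int_0^1h=q^{-1}(e(1/q)-1)^{-1}\ne0$. Hence $|\widehat D(\boldsymbol\lambda^{(j)})|\gg q^{n-\rho(\vk^{(j)})}$.

Choose $\omega_j$ of modulus one with $\omega_j\widehat D(\boldsymbol\lambda^{(j)})>0$, and put $\Pi=\prod_j(1+\operatorname{Re}(\omega_j\wal_{\boldsymbol\lambda^{(j)}}))$. In a signed sum of distinct $\boldsymbol\lambda^{(j)}$, each coordinate has the largest of the degrees involved. Thus $\Pi$ is a probability density, and $\Delta(P)\ge\int D\Pi$. The linear terms of $\Pi$ contribute $\sum_j|\widehat D(\boldsymbol\lambda^{(j)})|$.

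Number the family by increasing $\rho(k_1^{(j)})$. At most $2^l$ subsets of indices have least element $j$ and greatest element $j+l$. By \eqref{eq:walsh}, each contributes $O(q^{n-\rho(\vk^{(j)})-Kl})$. For large $K$, the sum over $j$ and $l\ge1$ is at most half the contribution of the linear terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digital}]
In the polynomial case we may normalize $g_1=1$. We let $g_2,\dots,g_d$ be uniform among \emph{all} residues modulo $f$, and prove that the exceptional probability is $O(n^{-1/12})$. This suffices, since the invertible residues form a proportion $\gg1/\log n$.

In both models, a given $\vk\ne0$ with all $\rho(k_i)\le0.9n$ lies in $\cD$ with probability at most $q^{-n/10}$. So $P$ is regular outside an event of probability $n^{O(1)}q^{-n/10}$.

By a \emph{shape} we mean a vector $(\rho_1,\dots,\rho_d)\in\Z^d$ such that, with $\ell=n-\sum_i\rho_i$,
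\[
\frac n{4(d-1)}\le\rho_i\le\frac n{3(d-1)}\quad(i\ge2),\qquad n^{d-7/4}\le q^\ell\le n^{d-5/4}.
\]
There are $\asymp n^{d-1}\log n$ shapes, and they have $1\le\rho_i\le0.8n$ for all $i$. To a positive proportion of the shapes we will attach events with three properties. Each event implies that $\cD$ contains a vector with $\rho(k_i)=\rho_i$ for all $i$. The probabilities of the events attached to one shape add up to $\asymp q^{-\ell}$. Any two events are independent or disjoint.

Granting this, take the events as vertices, with $X_v$ equal to $q^\ell$ times the indicator. Join two events if their shapes differ by less than $K$ in some coordinate. In Lemma \ref{lem:select} we have $M\asymp n^{d-1}\log n$ and $X_v\ll n^{-1/4}M$. The sum over the adjacent vertices is $\ll n^{d-2}\sum_\ell q^{-\ell}\ll n^{-1/4}$. So we can take $\eta\ll n^{-1/4}$, and Lemmas \ref{lem:select} and \ref{lem:walsh} give the theorem. It remains to construct the events.

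For digital nets take the events $\vk\in\cD$, where $\vk$ has the given shape and $k_1$ is monic. There are $\asymp q^{n-\ell}$ of them for each shape. They have probability $q^{-n}$ and are pairwise independent.

For polynomial lattice point sets, the first $n$ coefficients of the series $g_i/f$, $i\ge2$, are independent and uniform. Extend them to series $\alpha_i\in X^{-1}\Fq[[X^{-1}]]$ all of whose coefficients are independent and uniform. Put $u=n+1-\rho_1$, and suppose that $\rho(k_i)=\rho_i$ for $i\ge2$ and
\begin{equation}\label{eq:event}
\deg\{k_2\alpha_2+\dots+k_d\alpha_d\}=-u,
\end{equation}
where the braces denote the fractional part. This condition involves only the first $2n/3+O(\log n)$ coefficients. It therefore also holds with $g_i/f$ in place of $\alpha_i$. So the remainder $k_1$ of $-\sum_{i\ge2}k_ig_i$ modulo $f$ has $\rho(k_1)=\rho_1$, and $\vk\in\cD$.

If $d\ge3$, take the events \eqref{eq:event} with $k_2$ monic and coprime to $k_3$. There are $\asymp q^{u-\ell}$ of them for each shape, and each has probability $(q-1)q^{-u}$. Different tuples $(k_2,\dots,k_d)$ are not proportional over $\Fq(X)$, so they give independent events. The same tuple with different values of $u$ gives disjoint events.

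If $d=2$, take the event that $j=\rho_2-1$ and $u=j+\ell+2$ are the degrees of two consecutive convergent denominators of $\alpha_2$. It implies \eqref{eq:event}, with $k_2$ the first of these denominators. The degrees of the partial quotients of $\alpha_2$ are independent, and equal $i\ge1$ with probability $(q-1)q^{-i}$; see \cite{Nied88}. Equivalently, each positive integer is the degree of a denominator with probability $1-1/q$, independently of the others. So our event has probability $\asymp q^{-\ell}$. Keep only the shapes with $j$ even and $u$ odd. Then two of the events are independent if their intervals $[j,u]$ are disjoint, and they are incompatible otherwise.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:favard}}\label{app:favard}

We use the Bohr--Favard inequality, in the form given by Northcott \cite{Nor}. If $f$ has period $1$ and mean zero, and $f^{(r-1)}$ is Lipschitz, then
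\[
\|f\|_\infty\le\frac{K_r}{(2\pi)^r}\|f^{(r)}\|_\infty,\qquad K_r=\frac4\pi\sum_{j\ge0}\frac{(-1)^{j(r+1)}}{(2j+1)^{r+1}}.
\]
Let $f(\theta)$ be the sum in the lemma, and let $f_0(\theta)=\sum_{j\ne0}e(j\theta)\sin(\pi jy_d)/(\pi j)$. We have $f_0(\theta)=\psi(\theta+y_d/2)-\psi(\theta-y_d/2)$, so the values of $f_0$ lie in an interval of length one. Comparing Fourier coefficients shows that $f^{(d-1)}$ is obtained from $f_0$ by taking central differences with steps $y_1,\dots,y_{d-1}$. Hence $\|f^{(d-1)}\|_\infty\le2^{d-2}$, and
\[
\|f\|_\infty\le2^{d-2}K_{d-1}(2\pi)^{1-d}=\kappa_d.
\]
This proves the lemma.\qed

\section{Proof of Lemma \ref{lem:select}}\label{app:select}

Let $S=\sum_vX_v$. The covariances are nonpositive, so the variance of $S$ is at most $\sum_v\E X_v^2\le\eta M^2$. By Chebyshev's inequality, $S\ge(1-\eta^{1/3})M$ outside an event of probability at most $\eta^{1/3}$.

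Delete each vertex $v$ which has a neighbour $v'$ with $X_{v'}\ne0$. Since $\E[X_v\mathbf 1_{X_{v'}\ne0}]\le\E X_v\,\PP(X_{v'}\ne0)$, the deleted part of $S$ has mean at most $\eta M$. It exceeds $\eta^{1/3}M$ with probability at most $\eta^{2/3}$. The remaining vertices with $X_v>0$ are pairwise nonadjacent, and they form the required set.\qed

\end{document}
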